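\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\D}{\mathbb D_t^{(\alpha)}}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\B}{\mathcal B}
\newcommand{\Y}{\mathcal Y}
\newcommand{\e}{\varepsilon}
\newcommand{\mj}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{teo}{Theorem}

\begin{document}
\title{Fractional Diffusion-Wave Equations with Time-Dependent Dini Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem for an equation of order $\alpha\in(1,2)$ in time whose spatial part is a uniformly elliptic operator in non-divergence form. The coefficients are Dini continuous in the spatial variables and only uniformly continuous in time. We construct a fundamental solution, estimate it pointwise together with its first and second derivatives, and prove existence of classical solutions and uniqueness in the exact class of T\"acklind type. Neither continuity assumption can be dropped. In particular, for every $\alpha\in(1,2)$ a bounded measurable coefficient depending on time alone can make the problem ill-posed.
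\end{abstract}

\section{Introduction}

The subject of this paper is the fractional diffusion-wave equation
\begin{equation}\label{eq}
Lu\equiv\D u-\B u=f,\qquad (t,x)\in\Pi=(0,T]\times\Rn,
\end{equation}
where $1<\alpha<2$, with the initial conditions
\begin{equation}\label{ic}
u(0,x)=u_0(x),\qquad u_t(0,x)=u_1(x).
\end{equation}
Write $g_\mu(t)=t^{\mu-1}/\Gamma(\mu)$ and $I^\mu v(t)=\int_0^tg_\mu(t-s)v(s)\,ds$. Then $\D u=\partial_tI^{2-\alpha}(u_t-u_t|_{t=0})$ is the Caputo-Dzhrbashyan derivative, and
$$
\B=\sum_{i,j=1}^na_{ij}(t,x)\partial_i\partial_j+\sum_{j=1}^nb_j(t,x)\partial_j+c(t,x)
\equiv\sum_{|m|\le2}a_m(t,x)D_x^m .
$$

For $\B=\Delta$ this is a model of waves in viscoelastic media \cite{M}, and its fundamental solution was studied in detail by Pskhu \cite{Ps}. Variable coefficients were treated by Kochubei \cite{K}, who carried over to $1<\alpha<2$ the version of Levi's method developed in \cite{EK} for $0<\alpha<1$. In \cite{K} the coefficients do not depend on $t$ and are H\"older continuous with an exponent
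\begin{equation}\label{thr}
\gamma>2-2/\alpha .
\end{equation}
The existence theorem of \cite{K} for nonzero initial functions also requires $a_{ij}\in C^2$. The uniqueness theorem requires H\"older continuous second derivatives of $a_{ij}$ and first derivatives of $b_j$, and admits the growth $\exp(\sigma|x|^{2/(2-\alpha)})$.

Time-independent operators are also covered by the abstract theory of Volterra equations \cite{Pr}; a pseudodifferential parametrix is constructed in \cite{CGP}. For time-dependent coefficients and $\alpha>1$, the results known to us concern integral norms. Kim, Kim and Lim \cite{KKL} proved $L_q(L_p)$ solvability for $a_{ij}$ uniformly continuous in $x$ and piecewise continuous in $t$. Dong and Liu \cite{DL} allowed small mean oscillation in $(t,x)$; see also \cite{HY}. For $0<\alpha<1$, measurability in $t$ suffices both for $L_p$ estimates \cite{DK} and for Schauder estimates \cite{CR}. For $\alpha=1$, fundamental solutions under conditions of Dini type are constructed in \cite{BS,DKL}.

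We call a bounded, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$ a {\it Dini modulus} if
$$
\Omega(r)=\int_0^r\omega(s)\frac{ds}s<\infty .
$$
Our assumptions are as follows.
\begin{description}
\item[(H1)] The coefficients are real, bounded and continuous on $\overline\Pi$, $a_{ij}=a_{ji}$, and $\sum a_{ij}\eta_i\eta_j\ge\delta_0|\eta|^2$ with $\delta_0>0$.
\item[(H2)] $|a_m(t,x)-a_m(t,y)|\le\omega(|x-y|)$, where $\omega$ is a Dini modulus.
\item[(H3)] $|a_{ij}(t,x)-a_{ij}(s,x)|\le\omega_0(|t-s|)$, where $\omega_0$ is bounded and $\omega_0(+0)=0$. No rate is required.
\end{description}
By a {\it classical solution} we mean a function $u$ such that
\begin{description}
\item[(i)] $u\in C^1(\overline\Pi)$, and $D_x^2u$ is continuous on $\Pi$;
\item[(ii)] $I^{2-\alpha}u_t$ is continuously differentiable in $t>0$;
\item[(iii)] \eqref{eq} and \eqref{ic} hold at every point.
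\end{description}

Under (H1)--(H3) we construct the kernels $Y$ and $Z_2$ which carry $f$ and $u_1$, and estimate them with their derivatives up to the second order (Theorem 1). For time-independent coefficients we do the same for the kernel $Z_1$ which carries $u_0$. Thus \eqref{thr} is replaced by the Dini condition for the whole triple of \cite{K}. Under the same assumptions, with no derivatives of the coefficients, the problem \eqref{eq}--\eqref{ic} has a classical solution (Theorem 2). It is unique in the class $|u|\le C\exp(|x|\Lambda(|x|))$ whenever $\int^\infty\Lambda^{1-2/\alpha}dr=\infty$, and this condition is necessary already for $\B=\Delta$ (Theorem 3).

Theorem 4 shows the limits of these results. The Dini modulus cannot be replaced by any non-Dini one if $n\ge2$. Continuity in $t$ cannot be replaced by measurability, so the results of \cite{CR,DK} fail for every $\alpha\in(1,2)$. Finally, for time-dependent coefficients of H\"older exponent $\gamma<2-2/\alpha$ there is no uniform estimate for $Z_1$. For this reason, in the time-dependent case $u_0$ enters through a different formula.

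We use several known devices. The coefficients are frozen in $x$ only, and exponential decay is obtained by a complex shift in the Fourier integral, as for parabolic systems \cite{E}. As in \cite{DKL}, the Levi series provides the size of the kernel, while its differentiability is proved separately. For the latter we use Korn's classical idea of freezing the coefficients at the point of observation. The additional difficulty for $\alpha\ne1$ is that the kernels may be singular on the whole line $x=\xi$ and there is no semigroup property. We deal with it by a class of majorants adapted to this singularity.

Section 2 treats coefficients depending only on $t$. The fundamental solution is constructed in Section 3. Existence and uniqueness are proved in Sections 4 and 5, and Section 6 contains the counterexamples.

\section{Equations with Coefficients Depending on Time}

{\bf 2.1. Majorants.} Put $\beta=\alpha/2$, so that $1<1/\beta<2$. In estimates of kernels, $C$ and $\sigma$ depend only on $n,\alpha,T$ and the data in (H1)--(H3). The signs $\wedge,\vee$ denote minimum and maximum. We fix an even nonnegative mollifier $\varphi_\delta=\delta^{-n}\varphi(\cdot/\delta)$ supported in $|x|\le\delta$. Let
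$$
\rho_\sigma(t,x)=\exp\bigl\{-\sigma(t^{-\beta}|x|)^{1/(1-\beta)}\bigr\}.
$$
The function $t(|x|/t)^{1/(1-\beta)}$ is convex and homogeneous of degree one. Hence
\begin{equation}\label{rho}
\rho_\sigma(t-s,x-y)\rho_\sigma(s,y)\le\rho_\sigma(t,x),\qquad 0<s<t .
\end{equation}

For $r>0$ set
$$
\kappa_r(t)=\frac{r^2}{(r^{1/\beta}+t)^{1+\alpha}},\qquad G_r(t,x)=\kappa_r(t)r^{-n}1_{\{|x|<r\}} .
$$
Then $\int_0^\infty\kappa_r\,dt=1/\alpha$, and $\kappa_r(t)$ is comparable to $r^{-1/\beta}\wedge r^2t^{-1-\alpha}$. For a positive weight $w$ define
$$
\mj w(t,x)=\int_0^\infty w(r)G_r(t,x)\frac{dr}r=\int_{|x|}^\infty w(r)\kappa_r(t)r^{-n}\frac{dr}r .
$$
We use the weights $\omega$, $\Omega$, powers of $r$, and
$$
w_0=(r\wedge1)^2,\qquad w_1=r\wedge1,\qquad w_2=1,\qquad w_3=1/r .
$$
The ratios $\omega(r)/r$ and $\Omega(r)/r$ are nonincreasing, $w_0\le w_1\le C\omega$, and $\omega\le\Omega$.

For all weights occurring below, $\mj w$ decreases in $|x|$, is bounded away from $x=0$, and satisfies $\mj w(t,x/2)\le C\mj w(t,x)$. If $w$ is nondecreasing, then $w(|x|)\mj{\tilde w}\le\mj{w\tilde w}$. We have $\int\mj w\,dx=c_n\int w\kappa_r\,dr/r$. Splitting this integral at $r=t^\beta$, or using $\kappa_r\le r^{-1/\beta}$, we get
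\begin{equation}\label{int}
\int\mj w\,dx\le C\frac{w(t^\beta)}t\quad(w=r,w_1,w_2,w_3,\omega,\Omega),\qquad
\int\mj{w_0(1+\Omega)}\,dx\le C .
\end{equation}
The function $\varpi(t)=\omega(t^\beta)/t$ is nonincreasing, and $\int_0^t\varpi\,ds=\Omega(t^\beta)/\beta$. In particular, $\mj\omega\in L_1(\Pi)$.

With $*$ denoting convolution in space and time, put
$$
M_\lambda[w]=\int_0^\infty\!\!\int_0^\infty\omega(r\wedge r')\,w(r\vee r')\,(e^{-\lambda t}G_r)*G_{r'}\,\frac{dr}r\frac{dr'}{r'},
$$
$$
H_w(t,s,x)=\int_{\Rn}\mj1(t-s,x-y)\,\omega(|x-y|\wedge|y|)\,\mj w(s,y)\,dy .
$$

\begin{lem}
Let $w$ be nondecreasing, $0<s<t\le T$, and $R=|x|$. There are constants $\e_\lambda$, $\lambda>0$, tending to $0$ as $\lambda\to\infty$, such that
\begin{gather}
M_0[w]\le C\mj{w\Omega},\qquad M_\lambda[w]\le\e_\lambda\mj w;\label{M}\\
\int_0^te^{-\lambda(t-s)}H_w(t,s,x)\,ds\le M_\lambda[w](t,x),\qquad\lambda\ge0;\label{H}\\
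R^n\omega(R)\,\mj1(t-s,x)\,\mj w(s,x)\le CH_w(t,s,x);\label{Hl}\\
\int_{|y|<R}\mj w(t,y)\,dy\le CR^n\mj w(t,x)\qquad\text{if }t\ge R^{1/\beta}.\label{av}
\end{gather}
\end{lem}

{\it Proof}. Let $p=r\wedge r'$, $q=r\vee r'$. The spatial factor of $G_r*G_{r'}$ is at most $Cq^{-n}1_{\{|x|<2q\}}$. The time factor is at most $Cq^{-1/\beta}$, and also at most $C(\kappa_r+\kappa_{r'})(t/2)\le Cq^2t^{-1-\alpha}$. Hence $G_r*G_{r'}\le CG_{2q}$. Integration over $p<q$ gives the first inequality in \eqref{M}.

In the same way, the region $p\le\delta$ contributes at most $C\Omega(\delta)\mj w$ to $M_\lambda[w]$. If $p>\delta$, the time factor is at most
$$
\lambda^{-1}(pq)^{-1/\beta}\le C_\delta\lambda^{-1}p^{-1/\beta}\kappa_{2q}(t),
$$
so this region contributes at most $C_\delta\lambda^{-1}\mj w$. This completes the proof of \eqref{M}.

The inequality \eqref{H} follows from the monotonicity of $\omega$ and $w$. For \eqref{Hl}, restrict the integral $H_w$ to the ball $|y-x/2|<R/4$. Finally, the left-hand side of \eqref{av} is at most $C\int_0^Rw\kappa_r\,dr/r+CR^n\mj w(t,x)$. The first term here is at most $Cw(R)R^2t^{-1-\alpha}\le CR^n\int_R^{2R}w\kappa_rr^{-n}dr/r$. $\quad\blacksquare$

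\medskip
{\bf 2.2. Construction and estimates.} Let $\mathcal A_0$ be the convex set of collections $A=(A_m(t))_{|m|\le2}$, independent of $x$, which satisfy (H1) and (H3) with the given bounds. Let $\mathcal A_\e$ be its open $\e$-neighborhood among continuous {\it complex} collections, in the supremum norm $\|\cdot\|$. Put $\B^A=\sum A_m(t)D^m$ and $A(t,\zeta)=-\sum A_m(t)(i\zeta)^m$. Define $\Phi$ by the Volterra equation
\begin{equation}\label{Phi}
\Phi(t,\tau,\zeta)=g_\alpha(t-\tau)-\int_\tau^tg_\alpha(t-s)A(s,\zeta)\Phi(s,\tau,\zeta)\,ds,\qquad\zeta\in\mathbb C^n .
\end{equation}

We need two standard consequences of the asymptotic expansion of the Mittag-Leffler function $E_{\alpha,\mu}(z)=\sum_{j\ge0}z^j/\Gamma(\alpha j+\mu)$ \cite[Section 1.8]{KST}:
$$
E_{\alpha,\alpha}(z)\le C\exp(z^{1/\alpha}),\qquad |E_{\alpha,\alpha}(-z)|\le C(1+z)^{-2},\qquad z\ge0 .
$$
The term of order $z^{-1}$ is absent because $1/\Gamma(0)=0$.

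\begin{prop}
There are $\e_0,\sigma_0>0$ with the following property. For $A\in\mathcal A_{\e_0}$ and $\tau<t$, the function $\Phi(t,\tau,\cdot)$ is the Fourier transform of a function $Y^A(t,\tau,\cdot)$ in the Sobolev space $W_1^3(\Rn)$. For $x\ne0$ and $|m|\le3$, the derivatives $D^mY^A$ are continuous in $(t,\tau,x,A)$ and holomorphic in $A$. If $|m|\le k\le3$ and $A,A'\in\mathcal A_{\e_0}$, then
\begin{gather}
|D^mY^A(t,\tau,x)|\le C(\mj{w_k}\rho_{\sigma_0})(t-\tau,x),\label{E1}\\
|D^m(Y^A-Y^{A'})(t,\tau,x)|\le C\|A-A'\|\,(\mj{w_k}\rho_{\sigma_0})(t-\tau,x).\label{E2}
\end{gather}
\end{prop}

{\it Proof}. Let $A\in\mathcal A_{2\e_0}$, $h=t-\tau$, $\zeta=\eta+i\theta$. Iterating \eqref{Phi}, we see that $\Phi$ is continuous, is holomorphic in $(\zeta,A)$, and satisfies
\begin{equation}\label{crude}
|\Phi|\le h^{\alpha-1}E_{\alpha,\alpha}(C(1+|\zeta|^2)h^\alpha)\le Ch^{\alpha-1}\exp(Ch|\zeta|^{1/\beta}).
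\end{equation}
We claim that, for small $\e_0$,
\begin{equation}\label{cone}
|\Phi|\le CP(h),\quad P(h)=h^{\alpha-1}(1+|\eta|^2h^\alpha)^{-2},\qquad\text{if }|\theta|\le\e_0|\eta| .
\end{equation}
By \eqref{crude} it suffices to consider $|\eta|\ge N$, with $N$ large.

For any constant $q$, put $e_q(h)=h^{\alpha-1}E_{\alpha,\alpha}(-qh^\alpha)$. Since $e_q=g_\alpha-qI^\alpha e_q$, the equation \eqref{Phi} gives
$$
\Phi(t,\tau,\zeta)=e_q(t-\tau)+\int_\tau^te_q(t-s)[q-A(s,\zeta)]\Phi(s,\tau,\zeta)\,ds .
$$
Choose $A^0\in\mathcal A_0$ with $\|A-A^0\|<2\e_0$. For each $t$ we use this identity with $q=\sum_{|m|=2}A^0_m(t)\eta^m$. Then $|e_q|\le CP$ and
$$
|q-A(s,\zeta)|\le C|\eta|^2\bigl(\e_0+N^{-1}+\omega_0(t-s)\bigr).
$$
Moreover, $|\eta|^2\int_0^hP(h-s)P(s)\,ds\le CP(h)$, because $|\eta|^2\int_0^\infty P\,ds=1/\alpha$ and $P(s)\le CP(h)$ on $[h/2,h]$. The quantity $S=\sup_te^{-\lambda h}|\Phi|/P(h)$ is finite by \eqref{crude}, and we obtain
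$$
S\le C+C\bigl(\e_0+N^{-1}+\sup_{s>0}e^{-\lambda s}\omega_0(s)\bigr)S .
$$
Taking $\e_0$ small and $N,\lambda$ large proves \eqref{cone}.

Put $\tilde\Phi(\zeta)=h^{1-\alpha}\Phi(t,\tau,h^{-\beta}\zeta)$. If $|\eta|\ge C_1(1+|\theta|)$ with $C_1$ large, apply \eqref{cone} and Cauchy's inequalities on a polydisc of radius $c|\eta|$. Otherwise apply \eqref{crude} on a polydisc of radius $1$. In both cases
$$
|\partial_\eta^l(\zeta^m\tilde\Phi(\zeta))|\le C_le^{C|\theta|^{1/\beta}}(1+|\eta|)^{|m|-4-|l|}.
$$
Split $(i\zeta)^m\tilde\Phi$ by a smooth dyadic partition of unity in $\eta$. By integration by parts, the inverse Fourier transform of the $j$-th piece, $j\ge0$, is at most
$$
Ce^{C|\theta|^{1/\beta}}2^{j(n+|m|-4)}(1+2^j|x|)^{-n-5}.
$$
For $|m|\le3$ the series converges in $L_1$, and uniformly away from $x=0$. With $\theta=0$ this gives the stated regularity.

Let $\tilde Y$ be the inverse Fourier transform of $\tilde\Phi$. For general $\theta$ the sum of the series is $e^{\theta\cdot x}D^m\tilde Y(x)$, as one sees by testing against $C_c^\infty$ and shifting the contour. Take $\theta=c|x|^{\beta/(1-\beta)}x/|x|$ with small $c>0$, and undo the scaling. We obtain
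$$
|D^mY^A|\le C\rho_{\sigma_0}(h,x)\sum_{s=2^{-j}h^\beta}h^{-1-\alpha}s^{4-|m|-n}(1+|x|/s)^{-n-5}.
$$
For $r\ge s$ we have $s^2h^{-1-\alpha}\le C\kappa_s(h)\le C(r/s)^2\kappa_r(h)$. So each term of the sum is at most $Cs^{2-|m|}\int_s^\infty(s/r)^3G_r(h,x)\,dr/r$. Summation over $s\le r\wedge T^\beta$ produces the weight $C(r\wedge1)^{5-|m|}r^{-3}\le Cw_k(r)$.

This proves \eqref{E1} on $\mathcal A_{2\e_0}$. Cauchy's inequality in $A$ gives \eqref{E2} on the convex set $\mathcal A_{\e_0}$. $\quad\blacksquare$

\medskip
The case $k=3$ of \eqref{E1} implies
\begin{equation}\label{E3}
|D^mY^A(t,\tau,x)|\le C|x|^{-1}(\mj1\rho_{\sigma_0})(t-\tau,x),\qquad|m|\le3 .
\end{equation}

{\bf 2.3. Integral formulas.} Since $Y^A\in W_1^3$, we have $\int D^mY^A\,dx=0$ for $|m|=2$. Suppose that $|F(y)|\le1$ and $|F(y)-F(x)|\le\omega(|y-x|)$ for all $y$. Then by \eqref{int} and \eqref{E1}, subtracting $F(x)$ if $|m|=2$,
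\begin{equation}\label{can}
\Bigl|\int D^mY^A(t,s,x-y)F(y)\,dy\Bigr|\le C\varpi(t-s),\qquad|m|\le2 .
\end{equation}
The same bound holds for $Y^A-Y^{A'}$, with the additional factor $\|A-A'\|$.

\begin{prop}
Let $u\in L_1(0,T;L_1+L_\infty)$ satisfy $u=I^\alpha(\B^Au+F)$ for each $t$, as distributions on $\Rn$. Fix $x$. Suppose that $F=F_1+F_2$, where $F_2\in L_1(\Pi)$ vanishes for $y$ near $x$, and
$$
|F_1(s,y)|\le Cs^{1-\alpha},\qquad|F_1(s,y)-F_1(s,x)|\le Cs^{1-\alpha}\omega(|y-x|).
$$
If $u(t,\cdot)$ is of class $C^2$ near $x$, then
$$
D^mu(t,x)=\int_0^tds\int D^mY^A(t,s,x-y)F(s,y)\,dy,\qquad|m|\le2 .
$$
\end{prop}

{\it Proof}. Convolutions here are in the spatial variables. By \eqref{Phi}, the function $v(t)=\int_0^tY^A(t,s)*F(s)\,ds$ satisfies the same equation as $u$. If $\hat\psi\in C_c^\infty$, then $z=\psi*(u-v)$ satisfies $z=I^\alpha\B^Az$. By Bernstein's inequality, $\|\B^Az(s)\|_\infty\le C_\psi\|z(s)\|_\infty$. Iteration gives $z=0$, so $u=v$.

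Consequently the required formula holds with $u*\varphi_\delta$ and $Y^A*\varphi_\delta$ in place of $u$ and $Y^A$. Let $\delta\to0$. The term with $F_2$ converges, because the kernel is bounded and continuous away from the origin. In the term with $F_1$ the inner integral converges for every $s$, and it suffices to dominate it by $Cs^{1-\alpha}\varpi(h)$, $h=t-s$.

For $|m|\le1$ this follows from \eqref{int}. For $|m|=2$ we need
$$
\int|D^mY^A*\varphi_\delta|(y)\,\omega(|y|)\,dy\le C\varpi(h).
$$
On $|y|>2\delta$ we use \eqref{int} and the inequality $\omega(|y|)\le2\omega(|y'|)$ for $|y'-y|\le\delta$. On $|y|\le2\delta$ we may transfer one derivative to $\varphi_\delta$, which gives the bound $C\omega(\delta)h^{-1}(1\wedge h^\beta/\delta)\le C\varpi(h)$. $\quad\blacksquare$

\section{Levi's Method}

{\bf 3.1. Construction.} In Sections 3.1--3.4 the coefficients may be complex. We require only (H2) and that $a(\cdot,z)=(a_m(\cdot,z))\in\mathcal A_{\e_0/2}$ for all $z$. Write $Y^z,\B^z$ for $Y^A,\B^A$ with $A=a(\cdot,z)$. Kernels depending on $(t,x;\tau,\xi)$ are set equal to zero for $t\le\tau$, and their majorants are evaluated at $(t-\tau,x-\xi)$. With the notation
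$$
(F\star G)(t,x;\tau,\xi)=\int_\tau^tds\int F(t,x;s,y)G(s,y;\tau,\xi)\,dy,
$$
define
\begin{gather*}
Y^{(0)}(t,x;\tau,\xi)=Y^\xi(t,\tau,x-\xi),\qquad K=(\B-\B^\xi)Y^{(0)},\\
\Psi=\sum_{j\ge1}K^{\star j},\qquad V=Y^{(0)}\star\Psi,\qquad Y=Y^{(0)}+V .
\end{gather*}
By (H2) and \eqref{E1},
\begin{equation}\label{K}
|K|\le C\omega(|x-\xi|)\mj1\rho_{\sigma_0}\le C\mj\omega\rho_{\sigma_0}.
\end{equation}
Note that $(e^{-\lambda t}\mj\omega)*\mj\omega=M_\lambda[\omega]$. For large $\lambda$, \eqref{rho} and \eqref{M} give by induction $e^{-\lambda(t-\tau)}|K^{\star j}|\le C2^{-j}\mj\omega\rho_{\sigma_0}$. Hence $|\Psi|\le C\mj\omega\rho_{\sigma_0}$.

For $k=0,1$ the ratio $w_k/\omega$ is nondecreasing on $(0,1]$ and comparable to a constant on $[1,\infty)$. Therefore $w_k(r)\omega(r')\le C\omega(r\wedge r')w_k(r\vee r')$, and
\begin{equation}\label{V1}
|D_x^mV|\le CM_0[w_{|m|}]\rho_{\sigma_0}\le C\mj{w_{|m|}\Omega}\rho_{\sigma_0},\qquad|m|\le1 .
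\end{equation}
All these kernels are continuous for $x\ne\xi$. Indeed, locally on that set each integrand is dominated by $C\mj\omega(t-s,x-y)+C\mj\omega(s-\tau,y-\xi)$, a sum of translates of integrable functions.

Let $\B_\nu$ be the operator with the coefficients $a^\nu_m=a_m*\varphi_{1/\nu}$, mollified in $x$. They satisfy (H2) with the same $\omega$, belong to $\mathcal A_{\e_0}$ by convexity, and converge uniformly to $a_m$. The corresponding kernels $Y_\nu,V_\nu$ obey the above estimates uniformly in $\nu$. By \eqref{E2} and dominated convergence,
\begin{equation}\label{lim}
D_x^mV_\nu\to D_x^mV,\quad D_x^mY_\nu\to D_x^mY\qquad(x\ne\xi,\ |m|\le1).
\end{equation}

{\bf 3.2. Increments.} In the next two subsections we place the pole $(\tau,\xi)$ at the origin and omit it from the notation. Let $R=|x|>0$ and $B=\{y:|y-x|<R/2\}$. Define $\sigma_1$ by $\rho_{\sigma_1}(t,x)=\rho_{\sigma_0}(t,x/2)$. For $y\in B$ we have $\omega(R)|x-y|/R\le\omega(|x-y|)$. So (H2), \eqref{E1} and \eqref{E3} give
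\begin{equation}\label{inc}
|K(s,y)-K(s,x)|\le C\omega(|x-y|)\mj1(s,y)\rho_{\sigma_1}(t,x),\qquad y\in B,\ s\le t .
\end{equation}

\begin{lem}
If $|m|=2$, then
$$
\int_0^t\Bigl|\int D^mY^x(t,s,x-y)K(s,y)\,dy\Bigr|\,ds\le C(\mj\Omega\rho_{\sigma_1})(t,x).
$$
\end{lem}

{\it Proof}. Write the inner integral as
$$
\int D^mY^x(t,s,x-y)[K(s,y)-1_B(y)K(s,x)]\,dy+K(s,x)J,
$$
where $J=\int_BD^mY^x(t,s,x-y)\,dy$. In $B$ we have $|x-y|\le|y|$ and use \eqref{inc}. Outside $B$ we have $|y|\le3|x-y|$ and use \eqref{K} and \eqref{rho}. So the first term is at most $CH_1\rho_{\sigma_1}(t,x)$.

Next, $|J|\le CR^n\mj1(t-s,x)$. If $t-s\ge R^{1/\beta}$, this follows from \eqref{av}. Otherwise we replace $J$ by minus the integral over $\Rn\setminus B$, and get
$$
|J|\le C\int_{R/2}^\infty\kappa_r(t-s)\frac{dr}r\le CR^{-1/\beta}\le CR^n\mj1(t-s,x).
$$
By \eqref{K} and \eqref{Hl}, the second term is also at most $CH_1\rho_{\sigma_1}(t,x)$. It remains to apply \eqref{H} and \eqref{M}. $\quad\blacksquare$

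\medskip
{\bf 3.3. Second derivatives.} For a general Dini modulus, $\mj\Omega$ is not integrable over $\Pi$. So Lemma 2 does not allow us to differentiate the Levi series twice. We first prove a uniform estimate for smooth coefficients.

\begin{prop}
Let $\B$ be one of the operators $\B_\nu$. Then $V(t,\cdot;\tau,\xi)\in W_1^2(\Rn)$, the second derivatives of $V$ are continuous for $x\ne\xi$, and
\begin{equation}\label{V2}
|D_x^mV|\le C\mj\Omega\rho_{\sigma_1},\qquad|m|=2,
\end{equation}
where $C$ does not depend on $\nu$.
\end{prop}

{\it Proof}. 1) Let $C'$ denote constants which may depend on $\nu$. The coefficients are Lipschitz in $x$. Hence the preceding results hold with $C'w_1$ in place of $\omega$, and $C'\Omega_1$ in place of $\Omega$, where $\Omega_1(r)=\int_0^rw_1\,ds/s\le r$.

Let $V^{(1)}=Y^{(0)}\star K$. For each $s$, the inner integral in $V^{(1)}$ belongs to $W_1^2$ and has the second derivatives $\int D^mY^y(t,s,x-y)K(s,y)\,dy$. By \eqref{E2}, replacing $Y^y$ with $Y^x$ makes an error whose integral in $s$ is at most $C'(\mj{w_1}*\mj{w_1})\rho_{\sigma_0}\le C'\mj{\Omega_1}\rho_{\sigma_0}$. By Lemma 2, $V^{(1)}(t,\cdot)\in W_1^2$ and $|D^mV^{(1)}|\le C'\mj{\Omega_1}\rho_{\sigma_1}$.

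Now $V=V^{(1)}+V^{(1)}\star\Psi$. Since $\Omega_1/w_1$ is nondecreasing, Lemma 1 with the modulus $w_1$ gives
$$
\mj{\Omega_1}*\mj{w_1}\le M_0[\Omega_1]\le e^TM_1[\Omega_1]\le C\mj{\Omega_1}.
$$
Thus $V(t,\cdot)\in W_1^2$, and
\begin{equation}\label{rough}
|D^mV|\le C'\mj{\Omega_1}\rho_{\sigma_1}\in L_1(\Pi),\qquad|m|=2 .
\end{equation}
Continuity for $x\ne\xi$ follows as in Section 3.1, once the subtraction of Lemma 2 has been made; the term $K(s,x)J$ is locally bounded.

2) By \eqref{Phi}, $Y^{(0)}=g_\alpha(t-\tau)\delta_\xi+I^\alpha(\B Y^{(0)}-K)$ as distributions in $x$. The integrals converge absolutely after $\B$ is transferred to the test function. Composing with $\Psi$ and using $\Psi=K+K\star\Psi$, we find that
\begin{equation}\label{dist}
V=I^\alpha(\B V+K),\qquad Y=g_\alpha(t-\tau)\delta_\xi+I^\alpha\B Y .
\end{equation}
Fix $x\ne0$, and put $F=K+(\B-\B^x)V$. By \eqref{inc} and \eqref{rough}, Proposition 2 applies with $F_1=1_BF$. Hence
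\begin{equation}\label{rep}
D^mV(t,x)=\int_0^tds\int D^mY^x(t,s,x-y)\,[K+(\B-\B^x)V](s,y)\,dy .
\end{equation}

3) Let $N$ be the supremum of $e^{-\lambda t}|D^mV|/(\mj\Omega\rho_{\sigma_1})$ over $t$, $x\ne0$ and $|m|=2$. It is finite by \eqref{rough}, since $\Omega_1\le C\Omega$. By \eqref{V1},
$$
|D^lV(s,y)|\le C(N+1)e^{\lambda s}(\mj\Omega\rho_{\sigma_1})(s,y),\qquad|l|\le2 .
$$
The term with $K$ in \eqref{rep} is estimated in Lemma 2. For the other term take a smooth $\chi(y)$ equal to $1$ for $|y|\le R/4$ and to $0$ for $|y|\ge R/2$, with $0\le\chi\le1$ and $|\nabla\chi|\le C/R$. Write
$$
\B-\B^x=\bigl[(1-\chi)(\B-\B^x)+\chi(\B-\B^\xi)\bigr]+\chi(\B^\xi-\B^x),\qquad\xi=0 .
$$
The coefficients of the operator in square brackets are at most $C\omega(|x-y|\wedge|y|)$. By \eqref{rho}, its contribution to the inner integral in \eqref{rep} is at most
\begin{equation}\label{main}
C(N+1)e^{\lambda s}H_\Omega(t,s,x)\rho_{\sigma_1}(t,x).
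\end{equation}

The coefficients of $\B^\xi-\B^x$ do not depend on $y$ and are at most $\omega(R)$. For $s\ge R^{1/\beta}$ the contribution of $\chi(\B^\xi-\B^x)$ is again bounded by \eqref{main}. This follows from \eqref{rho}, \eqref{av} and \eqref{Hl}, because $|x-y|\ge R/2$ on the support of $\chi$.

For $s<R^{1/\beta}$ we integrate by parts once in $y$ in the second order terms of $\chi(\B^\xi-\B^x)V$. For such $s$ we have $\mj1(t-s,x)\le C\mj1(t,x)$. So by \eqref{E1} and \eqref{E3}, the function $\chi(y)D^mY^x(t,s,x-y)$ and its gradient in $y$ are at most $CR^{-1}(\mj1\rho_{\sigma_1})(t,x)$. Also $\int(|V|+|\nabla V|)(s,y)\,dy\le Cs^{\beta-1}$, by \eqref{V1}, \eqref{int} and $w_1\Omega\le Cr$. The total contribution of these $s$ is therefore at most
$$
C\frac{\omega(R)}R\mj1\rho_{\sigma_1}\int_0^{R^{1/\beta}}s^{\beta-1}ds\le C\mj\Omega\rho_{\sigma_1}.
$$

Integrating \eqref{main} by means of \eqref{H} and \eqref{M}, we arrive at $N\le C+C\e_\lambda(N+1)$. Here $C$ does not depend on $\lambda$ or $\nu$. A large $\lambda$ gives \eqref{V2}. $\quad\blacksquare$

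\medskip
{\bf 3.4. Potentials.} Let $X$ be the space of continuous functions $f$ on $\Pi$ with $t^{\alpha-1}f$ bounded. Let $X^2$ consist of those $u$ for which $D_x^mu\in X$, $|m|\le2$. Let $X_\omega\subset X$ be defined by the norm
$$
\|f\|_\omega=\sup_{t,\,x\ne y}t^{\alpha-1}\Bigl(|f(t,x)|+\frac{|f(t,x)-f(t,y)|}{\omega(|x-y|)}\Bigr).
$$
Put $\Y f(t,x)=\int_0^td\tau\int Y(t,x;\tau,\xi)f(\tau,\xi)\,d\xi$. For a nonincreasing $k\ge0$, Chebyshev's integral inequality gives
\begin{equation}\label{cheb}
\int_0^tk(t-s)s^{1-\alpha}ds\le\frac{t^{1-\alpha}}{2-\alpha}\int_0^tk(s)\,ds .
\end{equation}

\begin{prop}
If $f\in X_\omega$, then $u=\Y f$ is the unique solution in $X^2$ of the equation $u=I^\alpha(\B u+f)$, and
\begin{equation}\label{pot}
|D^mu(t,x)|\le C\|f\|_\omega\,t^{1-\alpha}\Omega(t^\beta),\qquad|m|\le2 .
\end{equation}
\end{prop}

{\it Proof}. Let $u\in X^2$ be a solution, and put $U=(D^mu)_{|m|\le2}$. For each $x$ apply Proposition 2 with $A=a(\cdot,x)$ and $F_2=0$. This gives $U=\mathcal KU+\mathcal Ff$, where
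\begin{align*}
(\mathcal KU)_m&=\sum_{|l|\le2}\int_0^tds\int D^mY^x(t,s,x-y)[a_l(s,y)-a_l(s,x)]U_l(s,y)\,dy,\\
(\mathcal Ff)_m&=\int_0^tds\int D^mY^x(t,s,x-y)f(s,y)\,dy .
\end{align*}
The $L_1$ norm in $y$ of the kernel of $\mathcal K$ is at most $C\varpi(t-s)$. Apply \eqref{cheb} with $k=e^{-\lambda t}\varpi$. For large $\lambda$, the operator $\mathcal K$ has norm at most $1/2$ with respect to $\sup e^{-\lambda t}t^{\alpha-1}|U|$. By \eqref{can} and \eqref{cheb}, $\mathcal Ff$ satisfies the bound \eqref{pot}. Hence $|U|\le C\|f\|_\omega t^{1-\alpha}$. Substituting this in $\mathcal KU$, we obtain \eqref{pot}, and with it uniqueness.

For existence, consider $u_\nu=\Y_\nu f$. In the potential of $Y_\nu^{(0)}$, the derivatives of the inner integral up to the second order are continuous. They are at most $C\|f\|_\omega s^{1-\alpha}\varpi(t-s)$ by \eqref{E2} and \eqref{can}. The potential of $V_\nu$ can be differentiated twice by \eqref{rough}. Thus $u_\nu\in X^2$, and $u_\nu=I^\alpha(\B_\nu u_\nu+f)$ by \eqref{dist}.

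The vectors $U_\nu=(D^mu_\nu)$ are bounded in $X$, and
$$
U_\nu-U_\mu=\mathcal K_\nu(U_\nu-U_\mu)+(\mathcal K_\nu-\mathcal K_\mu)U_\mu+(\mathcal F_\nu-\mathcal F_\mu)f .
$$
Let $\e=\sup|a^\nu-a^\mu|$. The last term is $O(\e)$ in $X$. By \eqref{E2}, the $L_1$ norm in $y$ of the kernel of $\mathcal K_\nu-\mathcal K_\mu$ is at most $C((\e/h)\wedge\varpi(h))$, $h=t-s$. The integral of this function over $(0,T)$ tends to $0$ with $\e$. By \eqref{cheb}, $u_\nu$ is a Cauchy sequence in $X^2$. Its limit solves the equation, and equals $\Y f$ by \eqref{lim}. $\quad\blacksquare$

\medskip
{\bf 3.5. Estimates for the fundamental solution.} Define
$$
Z_2(t,x;\xi)=\int_0^tY(t,x;\tau,\xi)g_{2-\alpha}(\tau)\,d\tau .
$$
If the coefficients do not depend on $t$, put also $Z_1=\partial_tZ_2$. Let $Z_j^{(0)}$ be obtained in the same way from $Y^{(0)}$.

\begin{teo}
Assume {\rm(H1)--(H3)}, and let $|m|\le2$.

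{\rm(a)} The function $Y(t,\cdot;\tau,\xi)$ belongs to $W_1^2(\Rn)$. For $x\ne\xi$, the derivatives $D_x^mY$ are continuous in $(t,x)$, and $Y=I^\alpha\B Y$, so that $LY=0$. Moreover,
\begin{equation}\label{Y}
|D_x^mY|\le C\mj{r^{2-|m|}}\rho_\sigma,\qquad
|D_x^m(Y-Y^{(0)})|\le C\mj{r^{2-|m|}\Omega}\rho_\sigma .
\end{equation}

{\rm(b)} Let $j=2$, or let $j=1$ and the coefficients be independent of $t$. Then $LZ_j=0$ for $x\ne\xi$, and
\begin{equation}\label{Z}
|D_x^mZ_j(t,x;\xi)|\le Ct^{j-\alpha}\rho_\sigma(t,x-\xi)\int_{|x-\xi|}^\infty\frac{r^{1-n-|m|}}{t+r^{2/\alpha}}\,dr .
\end{equation}
The difference $Z_j-Z_j^{(0)}$ satisfies \eqref{Z} with the additional factor $\Omega(r)$ under the integral sign.
\end{teo}

{\it Proof}. (a) The argument also covers the complex coefficients of Section 3.1. The majorant in \eqref{V2} is integrable in $x$. So by \eqref{lim}, $V(t,\cdot)\in W_1^2$, and \eqref{V2} holds for almost all $x$.

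Let $\chi\in C_c^\infty(\Rn\setminus\{\xi\})$, and put $f_\nu=\chi\B_\nu Y_\nu-\B_\nu(\chi Y_\nu)$. This expression contains only $Y_\nu$ and $\nabla Y_\nu$. By \eqref{dist} and Proposition 4, $\chi Y_\nu=\Y_\nu f_\nu$. By \eqref{lim}, $\chi Y=\Y f$ with $f=\chi\B Y-\B(\chi Y)$. Near the support of $\chi$, the functions $Y$ and $\nabla Y$ are continuous, and Lipschitz in $x$ uniformly in $t$. So $f\in X_\omega$, and Proposition 4 gives $\chi Y\in X^2$ and $\chi Y=I^\alpha(\chi\B Y)$.

The second estimate in \eqref{Y} follows from \eqref{V1} and \eqref{V2}. For $|m|\le1$ the first one follows from $w_{|m|}(1+\Omega)\le Cr^{2-|m|}$. For $|m|=2$, note that $\Omega\le C(1+r)$ and that $\kappa_r$ is comparable to $r^{-1/\beta}$ for $r\ge1$. Splitting the integral at $r=1+|x|$, we get $\mj\Omega\le C(1+|x|)\mj1$. The factor $1+|x|$ is absorbed by decreasing $\sigma$.

(b) By \eqref{cheb},
$$
\int_0^t\kappa_r(t-\tau)g_{2-\alpha}(\tau)\,d\tau\le Ct^{1-\alpha}\int_0^t\kappa_r\,ds\le\frac{Ct^{2-\alpha}}{t+r^{1/\beta}} .
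$$
So the assertions for $j=2$ follow from (a).

Now let the coefficients be independent of $t$; then $T$ may be enlarged. For complex $\theta$ in a small disc about $1$, the operator $\theta^\alpha\B$ satisfies the assumptions of Section 3.1, with the modulus $2\omega$. Its kernels $Y_\theta$ and $Z_{2,\theta}$ obey the estimates already proved, uniformly in $\theta$. They are holomorphic in $\theta$, by Proposition 1 and the dominated convergence of the Levi series. So are their $x$-derivatives, being bounded limits of difference quotients.

For real $\theta$, a change of the time variable gives $Y^{(0)}_\theta(h)=\theta^{1-\alpha}Y^{(0)}(\theta h)$ and $\Psi_\theta(h)=\theta\Psi(\theta h)$, where $h=t-\tau$. Hence
$$
Z_2(\theta t,x;\xi)=\theta Z_{2,\theta}(t,x;\xi),
$$
and likewise for $Z_2^{(0)}$. By Cauchy's inequality at $\theta=1$, applying $t^k\partial_t^k$ preserves the estimates of $D^mZ_2$ and $D^m(Z_2-Z_2^{(0)})$. This gives the estimates for $j=1$. Differentiating $Z_2=I^\alpha\B Z_2$ in $t$, we obtain $Z_1=I^\alpha\B Z_1$ for $x\ne\xi$. $\quad\blacksquare$

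\medskip
By \eqref{int}, \eqref{E1}, \eqref{V1} and \eqref{V2}, with $h=t-\tau$,
\begin{equation}\label{L1}
\int|Y|\,d\xi\le C,\qquad\int|\nabla_xY|\,d\xi\le Ch^{\beta-1},\qquad\int|D_x^2Y|\,d\xi\le Ch^{-1}.
\end{equation}

{\it Remark}. Let $\mu_d(z)$ equal $1$ for $d\le3$, $1+|\log z|$ for $d=4$, and $z^{4-d}$ for $d\ge5$. Then \eqref{Y} gives
$$
|D_x^mY|\le Ch^{\alpha-1-\beta(n+|m|)}\mu_{n+|m|}(h^{-\beta}|x-\xi|)\rho_\sigma .
$$
For $n+|m|\ge3$, \eqref{Z} gives $|D_x^mZ_j|\le Ct^{j-1-\alpha}|x-\xi|^{2-n-|m|}\rho_\sigma$. For $n\ge3$ these include the bounds (2.10)--(2.13) stated in \cite{K} for {\it constant} coefficients. For $n=1$, the paper \cite{K} also has bounds for the derivatives of $Z_j$ without a spatial singularity, and admits a merely continuous $u_1$. We do not pursue these one-dimensional refinements.

\section{Cauchy Problem}

{\bf 4.1. Locally Dini right-hand sides.} Call $F\in X$ {\it locally Dini} if for every $\chi\in C_c^\infty(\Rn)$ there is a Dini modulus $\omega'$ with $\chi F\in X_{\omega'}$. For such $F$, the potential $v=\Y F$ has continuous derivatives $D^mv$, $|m|\le2$, on $\Pi$, and
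\begin{equation}\label{loc}
v=I^\alpha(\B v+F),\qquad|v|+|\nabla v|\le Ct^{1-\beta},\qquad t^{\alpha-1}D^mv\to0
\end{equation}
as $t\to0$, locally uniformly in $x$.

The inequality in \eqref{loc} follows from \eqref{L1}. To check the other assertions on a ball, take $\chi=1$ near its closure. The kernel $Y$ does not depend on the choice of the modulus, so Proposition 4 with $\omega+\omega'$ applies to $\Y(\chi F)$. By Theorem 1(a), on that ball $\Y((1-\chi)F)$ can be differentiated under the integral sign. It satisfies the homogeneous integral equation there, and its derivatives are $O(t^{2-\alpha})$.

\medskip
{\bf 4.2. General initial functions.} We make the following assumptions on the data.
\begin{description}
\item[(A)] $u_0$ and $\nabla u_0$ are bounded, and $\nabla u_0$ is uniformly H\"older continuous with an exponent $\gamma_0\in(2/\alpha-1,1)$.
\item[(B)] $u_1$ and $f$ are bounded, continuous and locally Dini.
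\end{description}
Condition (A) is the one used in \cite{K,Ps}. Put $W(t,\cdot)=u_0*\varphi_{t^\beta}$ and $F_0=\B W-I^{2-\alpha}W_{tt}$.

\begin{teo}
Under {\rm(H1)--(H3)}, {\rm(A)} and {\rm(B)}, the function
$$
u=u^{(1)}+\int Z_2(t,x;\xi)u_1(\xi)\,d\xi+\Y f,\qquad u^{(1)}=W+\Y F_0,
$$
is a bounded classical solution of \eqref{eq}--\eqref{ic}. If the coefficients do not depend on $t$, then $u^{(1)}=\int Z_1(t,x;\xi)u_0(\xi)\,d\xi$.
\end{teo}

{\it Proof}. Let $\mu=\beta(1+\gamma_0)$; then $\mu>1$. Convolution with $\varphi_{t^\beta}$ preserves affine functions. So $\partial_t^jD^m\varphi_{t^\beta}$ annihilates them if $j\ge1$ or $|m|\ge2$. For such $j,m$, Taylor's formula gives
$$
|\partial_t^jD^mW|\le Ct^{\mu-\beta|m|-j}.
$$
In particular, $W\in C^1(\overline\Pi)$ and $W=u_0+I^2W_{tt}$.

Choose $\delta\in(0,1)$ with $\mu'=\mu-\beta\delta>1$. By interpolation, the $C^\delta(\Rn)$ norms of $W_{tt}$ and $D^2W$ are $O(t^{\mu'-2})$ and $O(t^{\mu'-\alpha})$. Hence $F_0\in X_{\omega'}$ with $\omega'=\omega+w_1^\delta$, and $u^{(1)}\in X^2$.

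We have $u=W+\Y(F_0+g_{2-\alpha}u_1+f)$. By \eqref{loc}, $u$ is bounded, $u$ and $\nabla u$ are continuous on $\overline\Pi$, and
$$
u=u_0+tu_1+I^\alpha Q,\qquad Q=\B u+f .
$$
Here $Q$ is continuous on $\Pi$, and $t^{\alpha-1}Q\to0$ locally uniformly as $t\to0$. Therefore $u_t=u_1+I^{\alpha-1}Q$ is continuous on $\overline\Pi$ and equals $u_1$ at $t=0$. Also $I^{2-\alpha}(u_t-u_1)=I^1Q$. This proves (i)--(iii).

For time-independent coefficients, the function $U=I^1u^{(1)}\in X^2$ satisfies $U=I^\alpha(\B U+g_{2-\alpha}u_0)$. By Proposition 4, $U=\int Z_2u_0\,d\xi$. It remains to differentiate in $t$, which is justified by \eqref{Z}. $\quad\blacksquare$

\section{Uniqueness Theorem}

{\bf 5.1. A local representation.} The proof in \cite{K} uses the adjoint operator, and hence derivatives of the coefficients. The next proposition avoids it.

\begin{prop}
Let $u$ be a classical solution with $f=u_0=u_1=0$. For every $\chi\in C_c^\infty(\Rn)$,
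\begin{equation}\label{cut}
\chi u=\Y F,\qquad F=\chi\B u-\B(\chi u).
\end{equation}
Moreover, for every $x_0$,
\begin{equation}\label{grad}
\sup_{t\le T}|\nabla u(t,x_0)|\le C\sup_{t\le T,\ |x-x_0|\le1}|u(t,x)| .
\end{equation}
\end{prop}

{\it Proof}. The function $F$ involves only $u$ and $\nabla u$, so it is bounded and continuous. Put $v=\chi u$. Nothing is assumed about $D^2v$ near $t=0$, so we cut off in time. Let $\vartheta_\e(t)=\vartheta(t/\e)$, where $\vartheta$ is smooth, $\vartheta=0$ on $[0,1]$, and $\vartheta=1$ on $[2,\infty)$. Direct differentiation gives $\D(\vartheta_\e v)=\vartheta_\e\D v+R_\e$, where
$$
R_\e=\int_0^tg'_{2-\alpha}(t-s)[\vartheta_\e(s)-\vartheta_\e(t)]v_t(s)\,ds+I^{2-\alpha}\partial_t(\vartheta'_\e v).
$$
Since $|v_t|\le C$ and $|v|\le Ct$, the function $R_\e$ is continuous, and $|R_\e|\le C\e(\e+t)^{-\alpha}$. For $t\ge4\e$ this uses an integration by parts in the last term.

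Thus $v_\e=\vartheta_\e v$ belongs to $X^2$, and $v_\e=I^\alpha(\B v_\e+F_\e)$ with $F_\e=\vartheta_\e F+R_\e$. The function $v_\e*\varphi_\delta$ satisfies the same equation with the right-hand side $(\B v_\e+F_\e)*\varphi_\delta-\B(v_\e*\varphi_\delta)$. The latter belongs to $X_\omega$ and tends uniformly to $F_\e$ as $\delta\to0$. By Proposition 4 and \eqref{L1}, $v_\e=\Y F_\e$. Since $\int_0^T\sup_x|R_\e|\,dt\le C\e^{2-\alpha}$, letting $\e\to0$ gives \eqref{cut}.

Now let $\chi$ be a fixed cutoff function translated to $x_0$, with $0\le\chi\le1$, $\chi(x_0)=1$, and support in $|x-x_0|\le1$. Let $S$ be the supremum on the right in \eqref{grad}, and $N=\sup\chi^2|\nabla u|$. Apply \eqref{cut} to $v=\chi^3u$; then $|F|\le C(N+S)$. By \eqref{L1},
$$
|\nabla v(t,x)-\nabla v(t,y)|\le C(N+S)\int_0^T\Bigl(h^{\beta-1}\wedge\frac{|x-y|}h\Bigr)dh\le C(N+S)|x-y|^{1/2}.
$$
If $\chi(x)>0$, compare $\nabla v(t,x)$ with difference quotients of step $\e\chi(x)^2$, $0<\e<1$. Within that distance from $x$ we have $\chi\le C\chi(x)$. Therefore
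$$
|\nabla v(t,x)|\le C\e^{1/2}\chi(x)(N+S)+C\e^{-1}\chi(x)S .
$$
Since $|\nabla v|\ge\chi^3|\nabla u|-C\chi^2S$, we obtain $N\le C\e^{1/2}N+C\e^{-1}S$. A small $\e$ gives \eqref{grad}. $\quad\blacksquare$

\medskip
{\bf 5.2. Uniqueness conditions.} For $\alpha=1$, the next statement becomes T\"acklind's theorem \cite{T}. The series used in its second half is a fractional form of Tikhonov's example.

\begin{teo}
Let $\Lambda\ge1$ be nondecreasing on $[0,\infty)$. Assume {\rm(H1)--(H3)} and
\begin{equation}\label{Ta}
\int_1^\infty\Lambda(r)^{1-2/\alpha}\,dr=\infty .
\end{equation}
Then every classical solution with $f=u_0=u_1=0$ and $|u(t,x)|\le Ce^{|x|\Lambda(|x|)}$ vanishes identically. If the integral in \eqref{Ta} converges, there is a nonzero such solution for $\B=\Delta$.
\end{teo}

{\it Proof}. Let $N(t,R)$ be the supremum of $|u|+|\nabla u|$ over $[0,t]\times\{|x|\le R\}$, and put $N(t,R)=0$ for $t\le0$. By \eqref{grad}, $N(T,3R)\le Ce^{4R\Lambda(4R)}$ for $R\ge1$.

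Use \eqref{cut} with $\chi=1$ for $|x|\le2R$ and $\chi=0$ for $|x|\ge3R$. By \eqref{Y}, with a smaller $\sigma$,
$$
N(t,R)\le C\int_0^t\rho_\sigma(s,R)N(t-s,3R)\,ds .
$$
For large $R$ we have $CT\rho_\sigma(T,R)\le1$. Define $\delta(R)$ by $\rho_\sigma(\delta(R),R)=e^{-5R\Lambda(4R)}$, that is,
$$
\delta(R)=cR\,\Lambda(4R)^{1-2/\alpha}.
$$
Splitting the integral at $s=\delta(R)$, we find that
$$
N(t,R)\le N(t-\delta(R),3R)+Ce^{-R}.
$$
By \eqref{Ta}, $\sum_j\delta(3^jR)=\infty$. So after finitely many iterations the time argument becomes negative, and $N(T,R)\le C\sum_{j\ge0}e^{-3^jR}$. Letting $R\to\infty$, we get $u=0$.

Now suppose that the integral converges. Let $\ell(\lambda)$ be the length of the interval $\{r\ge0:\Lambda(r)<|\lambda|^\beta\}$. Then
\begin{equation}\label{Yo}
r|\lambda|^\beta\le r\Lambda(r)+\ell(\lambda)|\lambda|^\beta,
\end{equation}
and by Fubini's theorem
$$
\int_1^\infty\ell(\lambda)\lambda^{\beta-2}d\lambda=\frac1{1-\beta}\int_0^\infty\Lambda^{1-2/\alpha}dr<\infty .
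$$
By \cite[Theorem XII]{PW}, a positive $\phi\in L_2(\mathbb R)$ with $\int|\log\phi|(1+\lambda^2)^{-1}d\lambda<\infty$ is the modulus of the Fourier transform of a function vanishing on a half-line. After a reflection and a translation, we obtain $\psi$ with
$$
|\hat\psi(\lambda)|=\exp\{-(\ell(\lambda)+1)|\lambda|^\beta\},\qquad\inf\operatorname{supp}\psi=0 .
$$
Put
$$
u(t,x)=\frac1{2\pi}\int_{\mathbb R}e^{i\lambda t}\cosh\bigl(x_1(i\lambda)^\beta\bigr)\hat\psi(\lambda)\,d\lambda .
$$
By \eqref{Yo}, $u$ is smooth and has the required growth.

Consider the class of functions which vanish for $t\le0$ and lie in $L_2$ with all their derivatives. On it, the multiplier $(i\lambda)^\alpha$ acts as $I^{2-\alpha}\partial_t^2=\D$, and so preserves the class. To see this, let $\e\to0$ in the multiplier $(\e+i\lambda)^{\alpha-2}(i\lambda)^2$, whose first factor is the transform of $e^{-\e t}g_{2-\alpha}1_{\{t>0\}}$. Expanding $\cosh$ in its power series, we conclude that $u=0$ for $t\le0$, and then that $\D u=\Delta u$. Since $u(t,0)=\psi(t)$, the real or the imaginary part of $u$ is nonzero on $\Pi$. $\quad\blacksquare$

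\medskip
The class of \cite{K,Ps} corresponds to $\Lambda(r)=\sigma r^{\alpha/(2-\alpha)}$ for large $r$. Theorem 3 admits $(r\log^qr)^{\alpha/(2-\alpha)}$ exactly when $q\le1$.

\section{Counterexamples}

Part (a) below uses operators of the type introduced by Gilbarg and Serrin \cite{GS}; for $\alpha=1$ compare Il'in \cite{I}. Part (b) adapts the idea of resonances at increasing frequencies, used for hyperbolic equations by Colombini, De Giorgi and Spagnolo \cite{CDS}.

\begin{teo}
Let $1<\alpha<2$.

{\rm(a)} Let $n\ge2$, and let $\omega$ be concave and nondecreasing, with $\omega(+0)=0$ and $\int_0^1\omega\,dr/r=\infty$. There is a time-independent operator $\B$ satisfying {\rm(H1)}, with coefficients of modulus of continuity $O(\omega)$, which has the following property. No kernel satisfying the first bound in \eqref{Y} for $|m|\le1$ gives $u=\Y Lu$ for all $u=t^2v(x)$, $v\in C_c^\infty$. For $n\ge3$, the bound with $m=0$ is already impossible.

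{\rm(b)} There is $a\in C^\infty(0,T]$, lying between two positive constants, such that for $L=\D-a(t)\Delta$ no estimate
\begin{equation}\label{no}
\|u\|_{L_p(\Pi)}\le C\sum_{|m|\le l}\|D_x^mLu\|_{L_p(\Pi)},\qquad1\le p\le\infty,\quad l\ge0,
\end{equation}
holds for all classical solutions with zero initial functions and compact support in $x$.

{\rm(c)} Let $0<\gamma<2-2/\alpha$. There are smooth functions $1\le a_N\le2$ satisfying
$$
|a_N(t,x)-a_N(s,y)|\le C(|t-s|^\beta+|x-y|)^\gamma
$$
uniformly in $N$, with the following property. For large $N$, the bounded solution for $\B=a_N\Delta$, $u_0=\cos Nx_1$, $u_1=f=0$ satisfies $\sup_x|u(T,x)|\ge cN^{2-2/\alpha-\gamma}$.
\end{teo}

{\it Proof}. (a) Put $r=|x|$, $q=\omega\wedge\frac14$, and
$$
a_{ij}=\delta_{ij}-\frac{q(r)}{n-1}\Bigl(\delta_{ij}-\frac{x_ix_j}{r^2}\Bigr),\qquad b_j=c=0 .
$$
These coefficients have modulus $O(\omega)$, by concavity. On radial functions, $\B v=v''+(n-1-q)v'/r$. Let $E(r)=\exp(-\int_r^1q\,ds/s)$. Then $r^{1/4}\le E(r)\le1$ on $(0,1]$, and $E(+0)=0$.

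Take smooth functions $0\le\chi_\e\le1$, supported in $[\e,1]$, increasing on $[\e,2\e]$, equal to $1$ on $[2\e,\frac12]$, and independent of $\e$ on $[\frac12,1]$. Put
$$
v_\e(r)=\int_r^\infty\chi_\e(s)s^{1-n}E(s)\,ds .
$$
Then $v_\e\in C_c^\infty(\Rn)$, $v_\e\le Cr^{7/4-n}$, and $\B v_\e=-\chi_\e'r^{1-n}E$. The $L_1$ norm of $\B v_\e$ over $r<\frac12$ is $O(E(2\e))$, which tends to $0$.

Let $k=0$ if $n\ge3$, and $k=1$ if $n=2$. Since $\int_0^T\mj{r^{2-k}}\,dt\le C|x|^{2-k-n}$, the representation would imply
$$
|D^kv_\e(x)|\le C\int|x-y|^{2-k-n}(|v_\e|+|\B v_\e|)(y)\,dy .
$$
Fix $0<|x|<\frac14$ and let $\e\to0$. We obtain $|x|^{9/4-k-n}\le C(1+|x|^{15/4-k-n})$, which is false for small $|x|$.

\medskip
(b) Let $\phi\ge0$ be smooth, supported in $(0,\e)$, with integral $1$. Put $M=1000$, and define $q$ and $y$ on $[0,\infty)$ by
$$
q(t)=\Gamma(\alpha)\Bigl(\e+M\sum_{j\ge1}\phi(t-j)\Bigr),\qquad y=t^2-I^\alpha(qy).
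$$
Let $y_j=\int\phi(s-j)y(s)\,ds$ and $m_j=\max_{[0,j+\e]}|y|$. We show that, for small $\e$,
\begin{equation}\label{gr}
m_j\le2|y_j|,\qquad m_{j+1}\ge100m_j\qquad(j\ge1).
\end{equation}
As $\e\to0$, we have $y-t^2\to0$ uniformly on $[0,1+\e]$, because $\alpha>1$. So we may assume that $\frac12\le m_1\le2|y_1|$.

Suppose that $m_j\le2|y_j|$ and $m_i\le100^{i-j}m_j$ for $i\le j$. Let $j+\e\le t\le j+1+\e$. On the support of the $j$-th pulse, $|(t-s)^{\alpha-1}-(t-j)^{\alpha-1}|\le\e^{\alpha-1}$. On that of the next pulse, $(t-s)_+^{\alpha-1}\le\e^{\alpha-1}$. Hence
$$
|y(t)+M(t-j)^{\alpha-1}y_j|\le(j+2)^2+M\sum_{i<j}(j+2-i)m_i+\delta m_{j+1},
$$
where $\delta=2M\e^{\alpha-1}+C\e$ and $C$ is an absolute constant. Here $(j+2)^2\le18m_j\le36|y_j|$, and the sum over $i$ is at most $0.031m_j\le0.062|y_j|$. So the right-hand side is at most $0.1M|y_j|+\delta m_{j+1}$. If $\e,\delta\le0.01$, it follows that
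$$
m_{j+1}\le1.2M|y_j|,\qquad|y_{j+1}|\ge0.8M|y_j| .
$$
Since $m_{j+1}\ge|y_{j+1}|$, this proves \eqref{gr} by induction. Fix such an $\e$.

For $k\ge1$ let $t_k=2^{-k}T$, $N_k=4^k/T$, and
$$
a(t)=q(N_k(t-t_k)),\qquad t_k\le t\le2t_k .
$$
The function $q$ equals $\Gamma(\alpha)\e$ near every integer, so $a$ is smooth on $(0,T]$. Define $z_k$ by
$$
z_k=N_k^2(t-t_k)_+^2-N_k^\alpha I^\alpha(az_k).
$$
Then $z_k=0$ for $t\le t_k$, and $z_k(t)=y(N_k(t-t_k))$ on $[t_k,2t_k]$. By \eqref{gr} with $j=2^k-1$,
$$
\|z_k\|_{L_1(0,T)}\ge cN_k^{-1}100^{2^k}.
$$
On the other hand,
$$
L\bigl(z_k\cos(N_k^\beta x_1)\bigr)=\frac{2N_k^2(t-t_k)_+^{2-\alpha}}{\Gamma(3-\alpha)}\cos(N_k^\beta x_1).
$$
Apply \eqref{no} to $z_k\cos(N_k^\beta x_1)\chi(x/R)$, where $0\ne\chi\in C_c^\infty$. Divide by $R^{n/p}$, and let $R\to\infty$. We get $\|z_k\|_{L_p(0,T)}\le CN_k^{2+l}$, which is false for large $k$.

\medskip
(c) Let $e(t)=E_{\alpha,1}(-t^\alpha)$. Take a nonzero $\psi\in C_c^\infty(0,1)$ with $0\le\psi\le1$, supported where $e\ge\frac12$. Put
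$$
a_N=1+\e\psi(N^{1/\beta}t)\cos Nx_1,\qquad\e=N^{-\gamma}.
$$
The H\"older bound is immediate. The rescaled solution $v(t,x)=u(N^{-1/\beta}t,x/N)$ belongs to $X^2$ and satisfies
$$
v=\cos x_1+I^\alpha\bigl((1+\e\psi\cos x_1)\Delta v\bigr).
$$
By uniqueness, $v$ depends only on $(t,x_1)$ and is $2\pi$-periodic in $x_1$.

The difference $v-e(t)\cos x_1$ solves the equation with zero initial functions and the right-hand side $-\e\psi e\cos^2x_1$. Proposition 4 on the interval $(0,1]$ gives $\Delta v=-e\cos x_1+O(\e)$ on the support of $\psi$. The mean value of $v$ over a period is therefore
$$
\e I^\alpha\bigl(\psi\,(-e/2+O(\e))\bigr).
$$
At $t=N^{1/\beta}T$ its modulus is at least $c\e t^{\alpha-1}=c'N^{2-2/\alpha-\gamma}$. $\quad\blacksquare$

\medskip
The estimate \eqref{Z} with $j=1$ implies $\sup|u|\le C\sup|u_0|$ when $u_1=f=0$. By (c), it cannot hold for time-dependent coefficients with constants determined by (H1)--(H3). Thus the exponent in \eqref{thr} is a real obstruction for $Z_1$, but only when the coefficients depend on time.

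\end{document}
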